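\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}

\title{A short proof of existence of weakly neutral coated inclusions\\ of general shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coated inclusion is called weakly neutral if its polarization tensor vanishes. Kang, Li and Sakaguchi proved that every core which is $W^{2,\infty}$-close to a disk has a weakly neutral coating, depending continuously on the core. We give a short proof of their theorem which does not use boundary integral equations. It rests on a reciprocity identity, a change of variables which leaves the core untouched, and one integration by parts. No regularity of the core is needed, so the theorem extends to measurable cores close to a disk in area.
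\end{abstract}

\section{Introduction}

Let a core $D$ be contained, together with its closure, in a bounded domain $\Omega\subset\R^2$. Let the conductivity $\sigma$ take the positive constant values $\sigma_c$ in $D$, $\sigma_s$ in the shell $\Omega\setminus D$, and $\sigma_m$ in the matrix $\R^2\setminus\Omega$. For $a\in\R^2$ we consider the problem
\begin{equation}\label{main}
\begin{cases}
\nabla\cdot\sigma\nabla u=0 &\text{in }\R^2,\\
u(x)-a\cdot x=O(|x|^{-1}) &\text{as }|x|\to\infty .
\end{cases}
\end{equation}

The model case is a pair of disks $D_0=\{|x|<r_i\}$ and $\Omega_0=\{|x|<r_e\}$ with
\begin{equation}\label{neutral}
\frac{r_i^2}{r_e^2}=\frac{(\sigma_s+\sigma_c)(\sigma_s-\sigma_m)}{(\sigma_s-\sigma_c)(\sigma_s+\sigma_m)}\in(0,1).
\end{equation}
We fix such radii and conductivities throughout; in particular, $\sigma_s\ne\sigma_m$ and $\sigma_s\ne\sigma_c$. By checking the continuity of the potential and of the flux on the two circles, one sees that the solution for $(\Omega_0,D_0)$ is
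\begin{equation}\label{radial}
u(x)=
\begin{cases}
\kappa\, a\cdot x, & |x|\le r_i,\\[2pt]
\Big(\dfrac{\sigma_s+\sigma_m}{2\sigma_s}+\dfrac{\sigma_s-\sigma_m}{2\sigma_s}\,\dfrac{r_e^2}{|x|^2}\Big)\,a\cdot x, & r_i\le|x|\le r_e,\\[8pt]
a\cdot x, & |x|\ge r_e,
\end{cases}
\qquad \kappa:=\frac{\sigma_s+\sigma_m}{\sigma_s+\sigma_c}.
\end{equation}
Thus $(\Omega_0,D_0)$ is \emph{neutral}: it leaves every uniform field unchanged in the matrix. This example goes back to Hashin and Shtrikman \cite{HS}. In an isotropic matrix no other core-shell geometry has this property \cite{KL14,MS}.

There is more freedom if only the leading term of the perturbation is to vanish. This term defines the polarization tensor (PT), a $2\times2$ matrix $M=M(\Omega,D)$, through
\begin{equation}\label{farfield}
u(x)-a\cdot x=-\frac1{2\pi}\frac{Ma\cdot x}{|x|^2}+O(|x|^{-2})\quad\text{as }|x|\to\infty .
\end{equation}
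The inclusion $(\Omega,D)$ is \emph{weakly neutral} if $M=0$. Kang, Li and Sakaguchi \cite{KLS} asked the following question.

\begin{itemize}
\item[] {\bf Weakly neutral inclusion problem}. {\it For a prescribed core $D$, is there a domain $\Omega\supset\overline D$ with $M(\Omega,D)=0$?}
\end{itemize}

They answered it for cores close to a disk in \cite{KLS} and, by the same method, for cores close to a ball in \cite{KLS3}. Numerical constructions had been given in \cite{FKL}, and \cite{JKLS} surveys the subject. Weak neutrality can also be produced by adjusting the materials: Kang and Li \cite{KLi} use an imperfect interface, and Deng, Liu and Tao \cite{DLT} choose $\sigma_s$ for a fixed geometry with cyclic symmetry. The latter paper also cancels tensors of higher order in multilayers, by varying conductivities and Fourier modes of the interfaces.

To state the theorem of \cite{KLS}, write $x=r\hat x$ with $\hat x=(\cos\theta,\sin\theta)$ on the unit circle $T$. For small continuous functions $h$ and $b$ on $T$ put
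$$
D_h=\{r\hat x \mid 0\le r<r_i+h(\hat x)\},\qquad \Omega_b=\{r\hat x\mid 0\le r<r_e+b(\hat x)\}.
$$
A vector $b=(b_1,b_2,b_3)\in\R^3$ stands for the function $b(\hat x)=b_1+b_2\cos2\theta+b_3\sin2\theta$.

\begin{thm}[Kang, Li and Sakaguchi]\label{thm:main}
There are $\epsilon>0$ and a continuous map $h\mapsto b(h)$ from $\{h\in W^{2,\infty}(T)\mid \|h\|_{W^{2,\infty}}<\epsilon\}$ into $\R^3$ such that $\overline{D_h}\subset\Omega_{b(h)}$ and
$$
M(\Omega_{b(h)},D_h)=0 .
$$
\end{thm}

Our aim is a simpler proof of this theorem. The proof never looks at the boundary of the perturbed core, and so it gives more. Fix $r_*\in(r_i,r_e)$. Let $\X$ be the metric space of measurable subsets of $\{|x|<r_*\}$, modulo null sets, in which the distance is the area $|D\sd D'|$ of the symmetric difference.

\begin{thm}\label{thm:rough}
There are $\epsilon,\delta>0$ such that for every $D\in\X$ with $|D\sd D_0|<\epsilon$, exactly one $b=b(D)\in\R^3$ with $|b|\le\delta$ satisfies $M(\Omega_b,D)=0$. The domain $\Omega_{b(D)}$ contains $\{|x|\le r_*\}$, the map $D\mapsto b(D)$ is continuous, and $b(D_0)=0$.
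\end{thm}

We take from \cite{KLS} the family $\Omega_b$ and the plan of solving $M=0$ for $b$ by an implicit function argument. The work lies in showing that $M$ is continuously differentiable in $b$ and that the derivative is invertible at the concentric disks. In \cite{KLS}, which contains the only earlier proof known to us, this is done through a system of boundary integral equations. Its four kernels are estimated, their derivatives are computed on Fourier modes, and the system is then differentiated and inverted. Here a reciprocity identity gives the derivative of $M$ without differentiating the solution. At the concentric disks the derivative is an integral over $\p\Omega_0$, where neutrality tells us the field. Nothing remains to be solved, and the Jacobian can be read off.

The tools are classical. For the volume form of the PT and its dependence on the conductivity see \cite{ADKL}; the reciprocity identity is also used in \cite{DLT}. Transferring a moving interface into the coefficients is a standard device of shape calculus \cite[Chapter 5]{HP}, and the invariance of the exterior field under this operation underlies transformation cloaking \cite{KSVW}. The integration by parts is Rellich's identity; see \cite{GS} for its role, in terms of the energy-momentum tensor, in Hadamard's variational formula. Shape derivatives of polarization tensors, of which \eqref{hadamard} below is an instance, were obtained in \cite{AKLZ} and, for coated inclusions, in \cite{FKL}. We prove what we need of all this.

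Section \ref{sec:PT} contains the reciprocity identity and an energy estimate. Section \ref{sec:stab} treats the dependence of the PT on $D$ and $b$. The theorems are proved in section \ref{sec:proof}, which ends with remarks on a prescribed outer boundary and on higher dimensions.

\section{Preliminary: weak solutions and PT}\label{sec:PT}

Dividing $\sigma$ by $\sigma_m$, we assume from now on that $\sigma_m=1$. Integrals and the norm $\|\cdot\|_2$ are taken over $\R^2$ unless a set is indicated.

We need \eqref{main} with $\sigma$ replaced by a bounded measurable symmetric matrix function $A$ such that $A\ge cI$ for some $c>0$ and $A=I$ outside a bounded set. We call such an $A$ a conductivity. Let $H$ be the Hilbert space of $v\in H^1_{\rm loc}(\R^2)$ with $\nabla v\in L^2(\R^2)$, modulo constants. By the Lax--Milgram lemma there is a unique $v\in H$ with $\int A\nabla v\cdot\nabla\varphi=-\int(A-I)a\cdot\nabla\varphi$ for all $\varphi\in H$. In terms of $u:=a\cdot x+v$, this reads
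\begin{equation}\label{weak}
\int\nabla v\cdot\nabla\varphi+\int(A-I)\nabla u\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H .
\end{equation}
Hence $\nabla\cdot A\nabla u=0$, and $\Delta v=-\nabla\cdot P$, where $P:=(A-I)\nabla u$ has compact support. It follows that, after adding a constant to $v$,
$$
v(x)=-\frac1{2\pi}\int\frac{(x-y)\cdot P(y)}{|x-y|^2}\,dy,
$$
because the difference of the two sides is harmonic in $\R^2$ and has a square integrable gradient. So $u$ solves \eqref{main}, and by the weak maximum principle it is the only solution in $H^1_{\rm loc}(\R^2)$. Letting $|x|\to\infty$, we obtain \eqref{farfield} with $M=M[A]$ given by
\begin{equation}\label{PT}
M[A]\,a=\int(A-I)\nabla u .
\end{equation}

\begin{prop}\label{prop:rec}
The matrix $M[A]$ is symmetric. If $u$ and $\tilde u$ are the solutions for two conductivities $A,\tilde A\ge cI$ and the same vector $a$, then
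\begin{align}
(M[\tilde A]-M[A])\,a\cdot a&=\int(\tilde A-A)\nabla u\cdot\nabla\tilde u,\label{rec}\\
c\,\|\nabla(\tilde u-u)\|_2&\le\|(\tilde A-A)\nabla u\|_2 .\label{energy}
\end{align}
\end{prop}

\begin{proof}
For the moment let $\tilde u=\tilde a\cdot x+\tilde v$ be the solution for $\tilde A$ and an arbitrary vector $\tilde a$. Since $\tilde a=\nabla\tilde u-\nabla\tilde v$, formula \eqref{PT} and equation \eqref{weak} with $\varphi=\tilde v$ give
$$
M[A]\,a\cdot\tilde a=\int(A-I)\nabla u\cdot\nabla\tilde u+\int\nabla v\cdot\nabla\tilde v .
$$
Exchanging the two solutions and subtracting, we get
$$
M[\tilde A]\,\tilde a\cdot a-M[A]\,a\cdot\tilde a=\int(\tilde A-A)\nabla u\cdot\nabla\tilde u .
$$
For $\tilde A=A$ this is the symmetry, and for $\tilde a=a$ it is \eqref{rec}. When $\tilde a=a$, the difference of the two equations \eqref{weak} is
$\int\tilde A\nabla(\tilde u-u)\cdot\nabla\varphi=-\int(\tilde A-A)\nabla u\cdot\nabla\varphi$.
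Taking $\varphi=\tilde u-u\in H$ yields \eqref{energy}.
\end{proof}

\section{Stability properties of the PT}\label{sec:stab}

Choose $\zeta\in C_c^\infty((r_*,\infty))$ with $\zeta(r_e)=1$, and for $b\in\R^3$ put
$$
V_b(x)=\zeta(|x|)\,b(\hat x)\,\hat x,\qquad \Phi_b(x)=x+V_b(x).
$$
The vector field $V_b$ is smooth, compactly supported and linear in $b$. Let $U\subset\R^3$ be an open ball about $0$ so small that the Jacobian matrix $\nabla V_b$ has norm at most $1/2$ everywhere for $b\in U$. For such $b$, the map $\Phi_b$ is a diffeomorphism of $\R^2$. It is the identity for $|x|\le r_*$ and for large $|x|$, and it maps each ray from the origin increasingly onto itself. Therefore
$$
\Phi_b(\Omega_0)=\Omega_b\supset\{|x|\le r_*\},\qquad \Phi_b(D)=D\quad\text{for all }D\in\X .
$$

Let $w$ be the solution of \eqref{main} for $(\Omega_b,D)$, and let $\sigma_D$ be the conductivity of $(\Omega_0,D)$. A change of variables in the weak form of the equation shows that $u_{D,b}:=w\circ\Phi_b$ is the solution for the conductivity
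$$
A_{D,b}=\sigma_D\,G_b,\qquad G_b:=\det(\nabla\Phi_b)\,(\nabla\Phi_b)^{-1}(\nabla\Phi_b)^{-\top}.
$$
Since $u_{D,b}=w$ for large $|x|$, the two have the same expansion \eqref{farfield}. Thus
$$
F(D,b):=M(\Omega_b,D)=M[A_{D,b}].
$$
Note that $G_b(x)$ is smooth in $(x,b)$. Moreover, $cI\le A_{D,b}\le CI$, and $A_{D,b}=I$ outside a disk $K$, where $c,C>0$ and $K$ do not depend on $(D,b)\in\X\times U$. We write $\p_j$ for $\p/\p b_j$.

\begin{prop}\label{prop:stab}
The derivatives $\p_jF$, $j=1,2,3$, exist, and $F$ and $\p_jF$ are continuous on $\X\times U$. For every $a\in\R^2$,
\begin{equation}\label{deriv}
\p_jF(D,b)\,a\cdot a=\int\sigma_D\,(\p_jG_b)\nabla u_{D,b}\cdot\nabla u_{D,b}.
\end{equation}
\end{prop}

\begin{proof}
We have $|A_{D',b'}-A_{D,b}|\le C(|b'-b|\chi_K+\chi_{D\sd D'})$, where $\chi$ denotes a characteristic function. So \eqref{energy} gives
$$
\|\nabla(u_{D',b'}-u_{D,b})\|_2\le C|b'-b|\,\|\nabla u_{D,b}\|_{L^2(K)}+C\|\nabla u_{D,b}\|_{L^2(D\sd D')},
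$$
which tends to $0$ as $(D',b')\to(D,b)$. Thus $A_{D,b}$ and $\nabla u_{D,b}$ depend continuously on $(D,b)$ in $L^2(K)$, and $F$ is continuous by \eqref{PT}.

For $b'=b+te_j$, the identity \eqref{rec} gives
$$
\frac{F(D,b')-F(D,b)}{t}\,a\cdot a=\int_K\sigma_D\,\frac{G_{b'}-G_b}{t}\,\nabla u_{D,b}\cdot\nabla u_{D,b'} .
$$
As $t\to0$, the difference quotient of $G_b$ converges uniformly, and \eqref{deriv} follows. The coefficient $\sigma_D\,\p_jG_b$ is continuous in $b$ in the supremum norm. It does not depend on $D$, since $\p_jG_b=0$ for $|x|\le r_*$. Hence the right side of \eqref{deriv} is continuous in $(D,b)$. As $F$ is symmetric, the assertions for the matrix follow by polarization.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:rough}}\label{sec:proof}

By \eqref{radial}, $F(D_0,0)=0$. Let $Lb:=\sum_j b_j\,\p_jF(D_0,0)$. Then $L$ is a linear map from $\R^3$ into the three dimensional space of symmetric $2\times2$ matrices.

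\medskip
\noindent{\bf Invertibility of $L$}. Let $u=u_{D_0,0}$, which is the function \eqref{radial}, and let $V=V_b$. The derivative of $G_{tb}$ at $t=0$ is $(\nabla\cdot V)I-\nabla V-(\nabla V)^\top$, so \eqref{deriv} becomes
$$
(Lb)\,a\cdot a=\int\sigma_{D_0}\Big[\,|\nabla u|^2\,\nabla\cdot V-2(\nabla V)\nabla u\cdot\nabla u\,\Big].
$$
Wherever $u$ is harmonic, the bracket is the divergence of
$$
Z:=|\nabla u|^2V-2(V\cdot\nabla u)\nabla u .
$$
This field vanishes for $|x|\le r_*$ and for large $|x|$, and it is smooth up to $\p\Omega_0$ from the inside ($-$) and from the outside ($+$). Let $\nu$ and $\tau$ be the outward unit normal and a unit tangent to $\p\Omega_0$. On this circle $V=b\nu$, and hence $Z\cdot\nu=b\,[(\p_\tau u)^2-(\p_\nu u)^2]$. Moreover, by \eqref{radial},
$$
\p_\tau u|_\pm=a\cdot\tau,\qquad \p_\nu u|_+=a\cdot\nu,\qquad \p_\nu u|_-=\sigma_s^{-1}\,a\cdot\nu .
$$
The divergence theorem on each side of $\p\Omega_0$ now gives
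\begin{equation}\label{hadamard}
(Lb)\,a\cdot a=\int_{\p\Omega_0}\big(\sigma_s Z|_--Z|_+\big)\cdot\nu\,ds
=(\sigma_s-1)\int_{\p\Omega_0}b\,\Big[(a\cdot\tau)^2+\frac{(a\cdot\nu)^2}{\sigma_s}\Big]\,ds .
\end{equation}
For $a=(\cos\alpha,\sin\alpha)$, the last bracket equals $[(\sigma_s+1)-(\sigma_s-1)\cos2(\theta-\alpha)]/(2\sigma_s)$. Since
$$
\int_0^{2\pi}b\,d\theta=2\pi b_1,\qquad \int_0^{2\pi}b\cos2(\theta-\alpha)\,d\theta=\pi(b_2\cos2\alpha+b_3\sin2\alpha),
$$
we obtain
\begin{equation}\label{L}
Lb=\frac{\pi r_e(\sigma_s^2-1)}{\sigma_s}\begin{bmatrix}b_1&0\\0&b_1\end{bmatrix}
-\frac{\pi r_e(\sigma_s-1)^2}{2\sigma_s}\begin{bmatrix}b_2&b_3\\b_3&-b_2\end{bmatrix}.
\end{equation}
As $\sigma_s\ne1$, the map $L$ is invertible. (The entries in \eqref{L} agree with the values found in \cite[section 4]{KLS}.)

\medskip
\noindent{\bf Proof of Theorem \ref{thm:rough}}. It remains to apply the implicit function theorem. Since the parameter $D$ lies in a metric space, we recall the argument. Put
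$$
S_D(b)=b-L^{-1}F(D,b).
$$
Both $S_D(b)$ and its derivative in $b$ are continuous in $(D,b)$ by Proposition \ref{prop:stab}, and both vanish at $(D_0,0)$. Choose $\delta,\epsilon>0$ so that $B:=\{|b|\le\delta\}\subset U$ and the derivative has norm at most $1/2$ for $b\in B$ and $|D\sd D_0|<\epsilon$. Then decrease $\epsilon$ so that also $|S_D(0)|\le\delta/2$ for these $D$. Now $S_D$ is a contraction of $B$ into itself, and its fixed point $b(D)$ is the unique zero of $F(D,\cdot)$ in $B$. In particular, $b(D_0)=0$. The contraction property of $S_{D'}$ gives
$$
|b(D')-b(D)|\le 2\,\big|S_{D'}(b(D))-S_D(b(D))\big|\to0\quad\text{as }D'\to D .
$$
Finally, $\Omega_{b(D)}\supset\{|x|\le r_*\}$ because $b(D)\in U$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}}. If $\|h\|_\infty$ and $\|k\|_\infty$ are less than $\min\{r_i,r_*-r_i\}$, then $D_h,D_k\in\X$ and
$$
|D_h\sd D_k|=\frac12\int_0^{2\pi}\big|(r_i+h)^2-(r_i+k)^2\big|\,d\theta\le2\pi r_*\|h-k\|_\infty .
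$$
So $b(h):=b(D_h)$ is defined for small $\|h\|_\infty$ and has the required properties. It is continuous for the supremum norm, and therefore for the norm of $W^{2,\infty}(T)$. \qed

\begin{rem}
The companion result \cite[Theorem 1.2]{KLS} prescribes the outer domain $\Omega_h$ and finds $b\in\R^3$ with $M(\Omega_h,D_b)=0$. It has the same proof. Take $\zeta\in C_c^\infty((0,r_*))$ with $\zeta(r_i)=1$, and let the parameter be a measurable set $\Omega$ between $\{|x|<r_*\}$ and $\{|x|<2r_e\}$. Then $\Phi_b$ fixes $\Omega$ and maps $D_0$ onto $D_b$. The integration by parts now takes place on $\p D_0$, inside which $u=\kappa\,a\cdot x$, and \eqref{hadamard} is replaced by
$$
(Lb)\,a\cdot a=\kappa^2(\sigma_c-\sigma_s)\int_{\p D_0}b\,\Big[(a\cdot\tau)^2+\frac{\sigma_c}{\sigma_s}(a\cdot\nu)^2\Big]\,ds .
$$
As in \eqref{L}, this map is invertible because $\sigma_c\ne\sigma_s$.
\end{rem}

\begin{rem}
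The proof also works near a neutral pair of concentric balls in $\R^d$, $d\ge3$, with $\sigma_s\ne\sigma_m=1$. Let $b$ range over the restrictions of quadratic forms to $S^{d-1}$, that is, over the sums of spherical harmonics of degrees $0$ and $2$. In section \ref{sec:PT} the kernel becomes $x/(|S^{d-1}||x|^d)$, with the corresponding decay rates. Section \ref{sec:stab} is unchanged, and \eqref{hadamard} holds with $|a|^2-(a\cdot\nu)^2$ in place of $(a\cdot\tau)^2$. This means that
$$
Lb=(\sigma_s-1)\,r_e^{d-1}\big[(\operatorname{tr}Q)I+(\sigma_s^{-1}-1)Q\big],\qquad Q:=\int_{S^{d-1}}b(\hat x)\,\hat x\hat x^\top dS .
$$
If $Lb=0$, then taking the trace gives $\operatorname{tr}Q=0$, and hence $Q=0$. So $b$ is orthogonal to every quadratic form, including itself, and $b=0$. The domain and the target of $L$ have the same dimension, so $L$ is invertible. For $d=3$ we recover the main theorem of \cite{KLS3}.
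\end{rem}

\end{document}
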